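\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathcal P}

\title{Exact Ramsey numbers for sparse graphs versus odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number of a tree versus an odd cycle was recently determined. We extend the formula to much larger classes. Let $H$ be a connected $d$-degenerate graph of order $n$, where $d\ge2$, and let $m\ge d^{C}$ be odd, where $C$ is an absolute constant. We prove that
\[
R(H,C_m)=\max\{2n-1,\ (\chi(H)-1)(m-1)+\sigma(H)\}
\]
if $H$ is bipartite, or has cyclomatic number at most $d^{-C}\max\{m,n\}$, or has $n\ge\chi(H)m$. Thus the threshold $\lceil(2m-1)/3\rceil$ for trees is also the threshold for $d$-degenerate bipartite graphs. For large odd $m$ we also find the exact threshold for graphs of bounded cyclomatic number, answering a question of Lin and You.
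\end{abstract}

\section{Introduction}

The Ramsey number $R(H,F)$ is the smallest $N$ such that each red--blue coloring of the edges of $K_N$ has a red $H$ or a blue $F$. Throughout, $H$ is a connected graph of order $n\ge2$. We write $\chi=\chi(H)$ for its chromatic number, $\sigma=\sigma(H)$ for the least size of a class in a proper $\chi$-coloring, and $\beta(H)=e(H)-n+1$ for its cyclomatic number. For odd $m\ge3$, the constructions of Burr \cite{Burr} give
\begin{equation}\label{eq:lower}
R(H,C_m)\ge\rho(H,m):=\max\{2n-1,\ (\chi-1)(m-1)+\sigma\}.
\end{equation}
For the first term, let the red graph be $2K_{n-1}$. For the second, let the blue graph be $(\chi-1)K_{m-1}\cup K_{\sigma-1}$. This requires $\sigma\le m$, but otherwise the second term is less than $\chi\sigma\le n$.

Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{BEFRS} proved that, for odd $m\ge3$,
\begin{equation}\label{eq:befrs}
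R(H,C_m)=2n-1\qquad\text{if } n\ge756m^{10}\text{ and } e(H)\le\Bigl(1+\frac1{42m^5}\Bigr)n.
\end{equation}
For a class of connected graphs, call the least $f$ such that $R(H,C_m)=2n-1$ for all members of order $n\ge f$ the \emph{threshold} of the class. The threshold for trees was asked for in \cite{BEFRS}. After linear bounds by Brennan \cite{Brennan}, Fan and Lin \cite{FL}, and Huang, Zhang and Chen \cite{HZC1}, Lin and You \cite{LY} showed that it equals $\lceil(2m-1)/3\rceil$ for large odd $m$. Huang, Zhang and Chen \cite{HZC2} then proved equality in \eqref{eq:lower} for every tree and every odd $m\ge3$.

Less is known once $H$ has cycles. Fan and Lin \cite{FL} relaxed the conditions in \eqref{eq:befrs} to $n\ge7m-4$ and $e(H)\le(1+1/(36m^2))n$. At the other end, equality holds in \eqref{eq:lower} when $m$ exceeds a large multiple of $n$, depending on $\chi$ \cite{HHKL}; see also \cite{KW}. There are also results for particular families, such as $K_{2,t}$ \cite{DGM,Gupta}. Lin and You closed their paper with the following question.

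\begin{problem}[Lin and You \cite{LY}]\label{pb}
Determine sharp thresholds for other classes of sparse graphs, in particular for unicyclic graphs and for connected graphs of bounded cyclomatic number.
\end{problem}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d\ge2$, let $m\ge d^C$ be odd, and let $H$ be a connected $d$-degenerate graph of order $n\ge2$. Suppose that
\begin{enumerate}
\item[(i)] $H$ is bipartite, or
\item[(ii)] $\beta(H)\le d^{-C}\max\{m,n\}$, or
\item[(iii)] $n\ge\chi(H)\,m$.
\end{enumerate}
Then $R(H,C_m)=\max\{2n-1,\ (\chi(H)-1)(m-1)+\sigma(H)\}$.
\end{theorem}

The maximum degree of $H$ is unrestricted, its degeneracy may be a fixed power of $m$, and in (i) and (ii) the ratio $m/n$ is arbitrary. The three conditions cannot simply be dropped, as the concluding remarks show.

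\begin{corollary}\label{cor:bip}
For $d\ge2$ and odd $m\ge d^C$, the threshold for connected $d$-degenerate bipartite graphs is $\lceil(2m-1)/3\rceil$.
\end{corollary}

\begin{corollary}\label{cor:cyc}
There is an absolute constant $C'$ such that the following hold.
\begin{enumerate}
\item[(a)] Equality holds in \eqref{eq:lower} for every odd $m\ge3$ and every connected $H$ with $\max\{m,n\}\ge(\beta(H)+2)^{C'}$.
\item[(b)] Let $\beta\ge1$, let $r$ be the largest integer with $\binom r2\le\beta$, and let $m\ge(\beta+2)^{C'}$ be odd. The threshold for connected graphs of cyclomatic number at most $\beta$ is $r(m-1)/2+1$ if $\beta\ne2$, and $m+1$ if $\beta=2$. In particular, it is $m$ for unicyclic graphs.
\end{enumerate}
\end{corollary}

These corollaries answer Problem~\ref{pb} for large odd $m$. Corollary~\ref{cor:cyc}(a) with $\beta(H)=0$ contains the main theorem of \cite{LY}, and that of \cite{HZC2} up to finitely many cases.

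The proofs in \cite{LY,HZC2} start from the dense Loebl--Koml\'os--S\'os theorem and the Erd\H{o}s--S\'os theorem, respectively, which apply only to trees. We instead describe the blue graph accurately enough that $H$ can be embedded greedily. The first step is a decomposition of $C_m$-free graphs. It follows the connected matching method of \L uczak \cite{Luczak}, but uses a reservoir in the sense of \cite{RRS} in place of the regularity lemma, which keeps all bounds polynomial. The decomposition leaves a few tight configurations. We treat these with robust expanders \cite{KOT,LP}, with contraction and balancing of path systems as in \cite{KLOS}, and with maximal families of ears as in \cite{LY}.

Section~\ref{sec:prelim} lists the tools and Section~\ref{sec:structure} studies $C_m$-free graphs. Sections~\ref{sec:bip} and~\ref{sec:nonbip} treat bipartite and nonbipartite $H$. Section~\ref{sec:main} deduces the theorem and the corollaries, and ends with what remains open.

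\section{Preliminaries}\label{sec:prelim}

We write $G$ for the blue graph and $V$ for its vertex set, so that $\overline G$ is the red graph. Neighbors are taken in $G$ unless stated otherwise. For $A\subseteq V$, let $N_G(A)$ be the set of vertices outside $A$ with a neighbor in $A$. For possibly overlapping $S,T\subseteq V$, let $e(S,T)$ count the pairs $(s,t)\in S\times T$ with $st\in E(G)$. A \emph{$W$-ear} is a path of order at least $3$ that meets $W$ exactly in its two ends. A path of order $1$ is \emph{trivial}. Disjoint paths are vertex-disjoint.

A digraph of order $h$ is a \emph{robust $(\nu,\tau)$-outexpander} if, for each vertex set $S$ with $\tau h\le|S|\le(1-\tau)h$, at least $|S|+\nu h$ vertices have at least $\nu h$ inneighbors in $S$.

\begin{lemma}[Lo and Patel \cite{LP}]\label{lem:LP}
Let $4(\log^2h/h)^{1/13}<\nu\le\tau\le\gamma/16<1/16$. In a robust $(\nu,\tau)$-outexpander of order $h$ with all in- and outdegrees at least $\gamma h$, every vertex lies on a directed cycle of each length $\ell$ with $\nu h/2\le\ell\le h$.
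\end{lemma}

\begin{lemma}[Lang and Postle \cite{LaP}]\label{lem:la}
For large $\Delta$, the edges of a graph of maximum degree $\Delta$ can be split into at most $\Delta/2+3\sqrt\Delta\log^4\Delta$ linear forests.
\end{lemma}

Our embeddings of $H$ come from the following standard observation.

\begin{lemma}\label{lem:greedy}
Let $H$ be $d$-degenerate, with a vertex partition $(U_i)$. Let $V_i\subseteq V$ be disjoint sets and let $s_i\ge0$, with $|V_i|\ge|U_i|+ds_i$ whenever $U_i\ne\varnothing$. Suppose that, whenever $H$ has an edge between $U_i$ and $U_k$ (possibly $i=k$), each vertex of $V_k$ has at most $s_i$ neighbors in $V_i$. Then $H$ embeds in $\overline G$ with each $U_i$ mapped into $V_i$.
\end{lemma}

\begin{proof}
Embed the vertices in a degeneracy order. For a vertex of $U_i$, at most $|U_i|-1+ds_i$ vertices of $V_i$ are occupied or adjacent to the image of an earlier neighbor.
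\end{proof}

\begin{corollary}\label{cor:pair}
Let $H$ be $d$-degenerate and bipartite with classes of sizes $a$ and $b$, and suppose that $H\not\subseteq\overline G$. If $A,B\subseteq V$ are disjoint, $|A|\ge a$ and $|B|\ge b$, then
\[
e(A,B)>\frac{(|A|-a)(|B|-b)}{4d}.
\]
\end{corollary}

\begin{proof}
Put $p=|A|-a$ and $q=|B|-b$, and suppose that $e(A,B)\le pq/(4d)$. Delete from $A$ the at most $p/2$ vertices with more than $q/(2d)$ neighbors in $B$. Delete from $B$ the at most $q/2$ vertices with more than $p/(2d)$ neighbors in $A$. Now Lemma~\ref{lem:greedy} gives $H\subseteq\overline G$.
\end{proof}

\section{Graphs with no cycle of length $m$}\label{sec:structure}

\subsection{A decomposition with polynomial bounds}

\begin{lemma}\label{lem:structure}
Let $\eta>0$ be sufficiently small, let $N\ge m\ge\eta^{-100}$, and let $G$ be a $C_m$-free graph of order $N$. Then $V$ has a partition into \emph{pieces}, and each piece $Q$ has a partition $I_Q\cup J_Q\cup L_Q$ with $|L_Q|\le|I_Q|$, such that the following hold.
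\begin{enumerate}
\item[(a)] Apart from at most $2\eta N^2$ \emph{exceptional} edges, every edge lies in a piece $Q$ and has an end in $L_Q$ or both ends in $J_Q$.
\item[(b)] Every piece $Q$ is either \emph{short}, meaning that $2|L_Q|+|J_Q|\le m+20\eta N$, or \emph{two-sided}, meaning that $J_Q=\varnothing$, the sets $I_Q$ and $L_Q$ are independent, and no vertex of $G$ has neighbors in both.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $\{V\}$, split a part into sets $S,S'$ with $e(S,S')<\eta|S||S'|$ for as long as possible. The final parts are the pieces, and at most $\eta N^2$ edges join different pieces. If $|Q|\le m$, put $J_Q=Q$. Now fix a piece with $q=|Q|>m$. Every cut of $G[Q]$ has density at least $\eta$, so $\delta(G[Q])\ge\eta q/2$. Put $k=\lceil\eta^{-2}\rceil$.

\medskip\noindent\textbf{Step 1. A reservoir.}
For $v\in Q$, let $S_0$ be its neighborhood in $Q$. Obtain $S_{i+1}$ from $S_i$ by adding all vertices of $Q$ with at least $\eta^2q/4$ neighbors in $S_i$. Since $\eta^2q/4\le\eta|S_i|/2$, the cut condition gives $|S_{i+1}\setminus S_i|\ge\eta|Q\setminus S_i|/2$. Hence $|Q\setminus S_{k-1}|\le\eta q/4$, and so $S_k=Q$.

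Select each vertex of $Q$ independently with probability $\eta$. By Chernoff's inequality, we obtain a set $U$ with $|U|\le2\eta q$ such that, for all $v$ and $i$, each vertex of $S_{i+1}\setminus S_i$ has at least $\eta^3q/8$ neighbors in $S_i\cap U$. Descending through the sets $S_i$ proves the following.
\begin{quote}
(R) Any two vertices of $Q$ are joined by a path with at most $k$ inner vertices, which lie in $U$ and avoid any prescribed set of at most $\eta^4q$ vertices.
\end{quote}

\noindent\textbf{Step 2. Paths that can be shortened.}
If $G[Q]$ is bipartite and no vertex of $G$ has neighbors in both classes, these classes make $Q$ two-sided. Otherwise $G$ has an odd cycle of length at most $2k+3$ with at most one vertex outside $Q$, because $G[Q]$ has diameter at most $k+1$. Delete an edge of this cycle inside $Q$ to get a path $P_0$.

After the removal of any $11k$ vertices, $G[Q]$ still has more than $q^{3/2}$ edges, and hence a $4$-cycle. So it contains $2k$ disjoint paths $P_1,\dots,P_{2k}$ of length $3$ that have adjacent ends and avoid $P_0$. The set $B=U\cup V(P_0)\cup\dots\cup V(P_{2k})$ has at most $3\eta q$ vertices.

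\medskip\noindent\textbf{Step 3. The partition of $Q$.}
Form a network on two copies $Q',Q''$ of $Q$. The arcs from the source to $Q'$ and from $Q''$ to the sink have capacity $1$. For each ordered pair $(u,v)$ of adjacent vertices, the arc $u'v''$ has capacity $1/(\eta q)$. Let $p\le q$ be the value of a maximum flow. A minimum cut gives $S,T\subseteq Q$ with
\[
p=(q-|S|)+(q-|T|)+\frac{e(S,T)}{\eta q}.
\]
Put $I_Q=S\cap T$, $J_Q=S\triangle T$ and $L_Q=Q\setminus(S\cup T)$. Then $2|L_Q|+|J_Q|\le p\le q$, so $|L_Q|\le|I_Q|$. At most $e(S,T)\le\eta q^2$ edges join $I_Q$ to $I_Q\cup J_Q$. Summing over the pieces gives (a). For (b), we assume that $p>m+20\eta q$ and find a $C_m$.

\medskip\noindent\textbf{Step 4. Building the cycle.}
Average the flows on $u'v''$ and $v'u''$. This gives edge weights $x_{uv}\le1/(\eta q)$ whose loads $\lambda_v=\sum_ux_{uv}$ are at most $1$ and sum to $p$. Delete $B$, and then repeatedly delete any vertex whose current load is below $\eta$. The final loads, still written $\lambda_v$, lie in $[\eta,1]$ and sum to at least $p-8\eta q$.

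Put $\Delta=\eta^3q$. Independently, keep each remaining vertex $v$ with probability $\lambda_v$ and each remaining edge $uv$ with probability $\Delta x_{uv}/(\lambda_u\lambda_v)\le1$. For fixed $v$, the number of $u$ such that both $u$ and $uv$ are kept is a sum of independent indicators with mean $\Delta$. By Chernoff's inequality, $G[Q\setminus B]$ has a subgraph $F$ of order $f\ge p-9\eta q$ with all degrees within $\Delta^{2/3}$ of $\Delta$. By Lemma~\ref{lem:la}, $F$ has a linear forest with at least $(1-5\Delta^{-1/3})f$ edges. Thus $V(F)$ is covered by at most $\eta^8q$ disjoint paths.

Use (R) to join $P_0,\dots,P_{2k}$ and then these paths into one path. Keep its first $m+2k+1$ vertices, which include $P_0,\dots,P_{2k}$, and close them into a cycle by (R). Each connection has to avoid at most $11k+k(2k+2+\eta^8q)<\eta^4q$ vertices, so this is possible. The cycle has length between $m+2k+1$ and $m+3k+1$.

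If the parity is wrong, replace $P_0$ by the edge between its ends. This lowers the length by an odd number at most $2k+1$. Each of $P_1,\dots,P_{2k}$ can lower it by a further $2$, so we can reach length exactly $m$, a contradiction.
\end{proof}

\subsection{Sequences of counterexamples}

A \emph{bad sequence} consists of quadruples $(d,m,H,G)$, one for each $j$ in an infinite set of positive integers, such that $d\ge2$, $m\ge d^j$, the graph $H$ is connected and $d$-degenerate, and $G$ is a $C_m$-free graph of order $N=\rho(H,m)$ with $H\not\subseteq\overline G$. Here $m$ may have either parity. All objects below depend on $j$, and assertions are made for large $j$.

A quantity $x\ge0$ is \emph{negligible} if $x\le d^{-t}N$ eventually for every fixed $t$. It is \emph{substantial} if $x\ge d^{-t}N$ eventually for some fixed $t$. We apply these words to sets through their sizes. Write
\[
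x\lesssim y\ \text{ if $\max\{x-y,0\}$ is negligible},\qquad x\prec y\ \text{ if $y-x$ is substantial},
\]
and $x\approx y$ if $x\lesssim y\lesssim x$. After passing to a subsequence, either $x\lesssim y$ or $y\prec x$. We do this finitely many times without comment. A statement about all members of an indexed family is meant for every choice of the index as a function of $j$, and so holds uniformly.

Since $N\ge m\ge d^j$, constants are negligible. So is the product of a negligible quantity and a fixed power of $d$. We always apply Lemma~\ref{lem:structure} with $\eta=m^{-1/100}$, so that $\eta^cN$ is negligible for each fixed $c>0$.

A pair $(S,T)$ is \emph{sparse} if $e(S,T)/N$ is negligible. A graph with $\varepsilon N^2$ edges has at most $2\sqrt\varepsilon N$ vertices of degree above $\sqrt\varepsilon N$. So we can \emph{clean} a sparse pair: after a negligible set is deleted, each vertex of either set has a negligible number of neighbors in the other.

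A set $W$ is \emph{solid} if $\delta(G[W])$ is substantial and along no subsequence is there a sparse pair of substantial sets $S,T\subseteq W$ with $|S|+|T|\gtrsim|W|$. A pair of disjoint sets $(X,Y)$ is \emph{solid} if the bipartite graph between them has substantial minimum degree and along no subsequence is there a sparse pair of substantial sets $S\subseteq X$, $T\subseteq Y$. For a family $\PP$ of paths with ends in $X\cup Y$, trivial paths included, let $g(\PP)$ be the number of paths with both ends in $X$ minus the number with both ends in $Y$.

\begin{lemma}\label{lem:link}
\begin{enumerate}
\item[(a)] Let $W$ be solid, let $\PP$ be a family of disjoint $W$-ears with $V(\PP)$ negligible, and let $\ell\le|W\cup V(\PP)|$ be a substantial integer. Then any two vertices $x,y\in W\setminus V(\PP)$ are joined by a path of order $\ell$ in $G[W\cup V(\PP)]$. In particular, $G$ contains $C_\ell$.
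\item[(b)] Let $(X,Y)$ be solid. Let $\PP$ be a family of disjoint paths with ends in $X\cup Y$ that has a negligible number of edges and covers all but a negligible part of $X\cup Y$. If $g(\PP)=0$, then $G$ has a cycle with vertex set $V(\PP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a digraph of order $h\le N$ with substantial minimum in- and outdegree. Suppose that along no subsequence does it have substantial sets $S,T$ with $|S|+|T|\gtrsim h$ that form a sparse pair, counting arcs from $S$ to $T$. We show that every vertex lies on a directed cycle of any given substantial length $\ell\le h$.

Choose a fixed $t\ge1$ such that $\ell$ and all in- and outdegrees are at least $\gamma h$, where $\gamma=d^{-t}$. Put $\tau=\gamma/16$. For some fixed $s\ge t+4$, the digraph is eventually a robust $(d^{-s},\tau)$-outexpander. Otherwise, along a subsequence, some set $S$ violates the definition with $\nu h$ negligible. Then $S$ and the set $T$ of vertices with fewer than $\nu h$ inneighbors in $S$ form a forbidden pair. Since $h\ge d^{j-O(1)}$, Lemma~\ref{lem:LP} now gives the cycle.

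We apply this to digraphs whose vertices are disjoint oriented paths. There is an arc from $P$ to $P'$ when the last vertex of $P$ is adjacent to the first vertex of $P'$.

(a) If $\ell\le|W|$, discard $\PP$. Otherwise delete from $W\setminus(V(\PP)\cup\{x,y\})$ a negligible set so that $|W\cup V(\PP)|=\ell$. Form the digraph from the ears, the pair $yx$ regarded as a path, and the other vertices of $W$ as trivial paths. It has the properties above, since $W$ is solid and the nontrivial paths are negligible. Take a cycle of length $\ell-1$ through $yx$ in the first case, and a Hamilton cycle in the second. This gives the path. For $C_\ell$, choose $x$ and $y$ adjacent.

(b) Extend each nontrivial path with both ends on one side by a trivial path from the other side. The remaining trivial paths form sets $X'\subseteq X$ and $Y'\subseteq Y$ of equal size. If $S\subseteq X'$ violated Hall's condition, then $S$ and $Y'\setminus N_G(S)$ would both be substantial by the degree condition, contrary to solidity. So $X'$ can be matched to $Y'$. All paths now run from $X$ to $Y$, and a Hamilton cycle in their digraph gives the required cycle.
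\end{proof}

\section{The bipartite case}\label{sec:bip}

\begin{proposition}\label{prop:bip}
There is no bad sequence in which every $H$ is bipartite.
\end{proposition}

\begin{proof}
Suppose that there is one. Let the classes of $H$ have sizes $a=\sigma\le b$. By attaching leaves to a vertex of the smaller class, we may assume that $N\in\{2n-1,2n\}$. Thus
\[
a+b\approx N/2,\qquad a\lesssim N/4,\qquad m\le N-a+1.
\]
Since $\overline G$ has no $K_{a,b}$,
\begin{equation}\label{eq:nbhd}
|N_G(A)|\ge N-n+1>N/2\qquad\text{for every $a$-set $A$.}
\end{equation}
Moreover,
\begin{equation}\label{eq:nopair}
\text{no sparse pair $(S,T)$ has $|S|\succ a$, $|T|\succ b$ and $|S\cup T|\succ N/2$.}
\end{equation}
Indeed, such a pair contains disjoint sets of sizes $a+s$ and $b+s$ with $s$ substantial, contrary to Corollary~\ref{cor:pair}. In particular,
\begin{equation}\label{eq:half}
\text{if $a$ is negligible, $S$ is substantial and $(S,T)$ is sparse, then $|T|\lesssim N/2$.}
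\end{equation}

\noindent\textbf{Step 1. The approximate structure.}

\begin{claim}\label{clm:AB}
One of the following holds.
\begin{enumerate}
\item[(A)] $m\approx N-a$, and $(D,V\setminus D)$ is sparse for some set $D$ with $|D|\approx a$.
\item[(B)] $a$ is negligible, $m\gtrsim N/2$, and $V$ splits into a sparse pair $(V_1,V_2)$ with $|V_1|\approx|V_2|$.
\end{enumerate}
\end{claim}

\begin{proof}
First let $a$ be substantial, so that $b\prec N/2$ and $m\prec N$. If every piece has at most $2N/3$ vertices, then some union of pieces has size between $N/3$ and $N/2$. This union and its complement contradict \eqref{eq:nopair}. So some piece $Q$ has $|Q|>2N/3$. The sets
\[
S=I_Q\cup(V\setminus Q),\qquad T=I_Q\cup J_Q
\]
form a sparse pair with $|T|\ge N/3$, $|S|+|T|\ge N$ and $S\cup T=V\setminus L_Q$.

If $|L_Q|\approx N/2$, then $Q$ is not short. It is not two-sided either, since any two $a$-sets have a common neighbor by \eqref{eq:nbhd}. Hence $|S\cup T|\succ N/2$. As $|T|\succ a$ and $\max\{|S|,|T|\}\succ b$, \eqref{eq:nopair} forces $|S|\lesssim a$. Since $|L_Q|\le|I_Q|\le|S|$, we have $J_Q\ne\varnothing$, so $Q$ is short. Therefore
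\[
N-a\gtrsim m\gtrsim2|L_Q|+|J_Q|=N-|S|+|L_Q|.
\]
It follows that $L_Q$ is negligible and that (A) holds with $D=S$.

Now let $a$ be negligible, and let $Q$ be a largest piece. By \eqref{eq:half}, no union of pieces has size $\approx N/3$, so $Q$ is substantial. By \eqref{eq:half} again, $|Q|\approx N/2$ or $|Q|\approx N$. The pair $(I_Q,V\setminus L_Q)$ is sparse, so either $I_Q$ is negligible or $|L_Q|\approx N/2$. In the first case $J_Q\ne\varnothing$, and in the second \eqref{eq:nbhd} applies as above. In both cases $Q$ is short, and $m\gtrsim2|L_Q|+|J_Q|\approx|Q|$. This gives (B), or (A) with $D=\varnothing$.
\end{proof}

Whenever $a$ is negligible we take $D=\varnothing$. Put $U=V\setminus D$, and let $W$ be the set of vertices of $U$ with at least $N/(20d)$ neighbors in $U$.

\begin{claim}\label{clm:deg}
The set $U\setminus W$ is negligible.
\end{claim}

\begin{proof}
Otherwise choose a substantial $S\subseteq U\setminus W$ with $|S|\le N/10$. Put $A=D\cup S$ and $B=U\setminus S$. Then $e(A,B)/N\lesssim|S|/(20d)$. But $|A|-a\approx|S|$ and $|B|-b\gtrsim2N/5$, so Corollary~\ref{cor:pair} gives $e(A,B)/N\gtrsim|S|/(10d)$.
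\end{proof}

Given disjoint sets $W_1,W_2$, a \emph{cherry} is a path of order $3$ with both ends in the same $W_i$ and its center outside $W_1\cup W_2$.

\begin{claim}\label{clm:cherry}
Let $|W_1|+|W_2|\approx N-a$, where $W_2=\varnothing$ unless $a$ is negligible, and let $F$ be a negligible set. There is a negligible family $\PP$ of disjoint cherries avoiding $F$ such that $|W_1\cup W_2\cup F\cup V(\PP)|\ge N-a+1\ge m$.
\end{claim}

\begin{proof}
The set $Z=V\setminus(W_1\cup W_2\cup F)$ has size $\approx a$. Choose cherries one at a time while $Z$ contains an $a$-set $A$ of unused vertices. At such a moment at most $|Z|-a$ cherries have been chosen. By \eqref{eq:nbhd}, $A$ has $\gtrsim N/2$ unused neighbors in $(W_1\cup W_2)\setminus F$. This is more than $a$, and more than $2a$ if $a$ is negligible. So some vertex of $A$ is the center of a new cherry.
\end{proof}

If $W$ is solid, then Claim~\ref{clm:cherry} with $W_1=W$ and Lemma~\ref{lem:link}(a) give a $C_m$. So we may assume that $W$ contains a sparse pair of substantial sets $S,T$ with $|S|\le|T|$ and $|S|+|T|\gtrsim N-a$. If $a$ were substantial, then $(S\cup D,T)$ would contradict \eqref{eq:nopair}, since $|T|\gtrsim(N-a)/2\succ b$ and $|D\cup T|\succ N/2$.

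Hence $a$ is negligible, and $|S|\approx|T|\approx N/2$ by \eqref{eq:half}. If $S\cap T$ is negligible, then (B) holds. Otherwise \eqref{eq:half}, applied to $(S\cap T,S\cup T)$, shows that $S\triangle T$ is negligible. So it remains to exclude (B) and the following configuration.
\begin{enumerate}
\item[(C)] $a$ is negligible, $m\approx N$, and $(S,S)$ is sparse for some set $S$ with $|S|\approx N/2$.
\end{enumerate}

\noindent\textbf{Step 2. Excluding (B).}
By Claim~\ref{clm:deg} and cleaning, there are $W_i\subseteq V_i$ with $|W_i|\approx N/2$ and $\delta(G[W_i])$ substantial. Each $W_i$ is solid: a sparse pair of substantial sets $S',T'\subseteq W_i$ would give the sparse pair $(S',T'\cup W_{3-i})$, contrary to \eqref{eq:half}.

No single vertex $z$ meets all $W_1$--$W_2$ paths. Indeed, for $a$-sets $A_i\subseteq W_i\setminus\{z\}$, the two sets $A_i\cup N_G(A_i)$ share a vertex other than $z$ by \eqref{eq:nbhd}. By Menger's theorem, there are two disjoint $W_1$--$W_2$ paths with no inner vertex in $W_1\cup W_2$. Their vertex set $F$ is negligible. Let $\lambda$ be their number of inner vertices.

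Apply Claim~\ref{clm:cherry}, and let $W_i^*$ consist of $W_i$ and the centers of its cherries. Then $|W_1^*|+|W_2^*|+\lambda\ge m$, so $m=\ell_1+\ell_2+\lambda$ for some substantial integers $\ell_i\le|W_i^*|$. By Lemma~\ref{lem:link}(a), the two ends in $W_i$ are joined by a path of order $\ell_i$ in $W_i^*$. The four paths form a $C_m$, a contradiction.

\medskip\noindent\textbf{Step 3. Excluding (C).}
Let $T$ now be the set of vertices outside $S$ with fewer than $N/(20d)$ neighbors in $S$. Suppose that $T$ is substantial. By averaging, some $A\subseteq S$ of size $\lceil|T|/2\rceil$ has $e(A,T)\le|A||T|/(9d)$. Put $B=(S\setminus A)\cup T$, so that $|B|-b\approx|T|/2$. Corollary~\ref{cor:pair} gives
\[
\frac{e(A,T)}N\approx\frac{e(A,B)}N\gtrsim\frac{|A||T|}{8dN},
\]
a contradiction. So $T$ is negligible.

By this, Claim~\ref{clm:deg} and cleaning, there are $X\subseteq S$ and $Y\subseteq V\setminus S$, both of size $\approx N/2$, spanning a bipartite graph of substantial minimum degree. The pair $(X,Y)$ is solid: a sparse pair of substantial sets $S'\subseteq X$, $T'\subseteq Y$ would give the sparse pair $(S',X\cup T')$, contrary to \eqref{eq:half}.

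Apply Claim~\ref{clm:cherry} to $X,Y$, and extend the result to a maximal family of disjoint cherries. This family is still negligible. Add the other vertices of $X\cup Y$ as trivial paths, and call the resulting family $\PP$. Then $p=|V(\PP)|\ge m$ and $|g(\PP)|$ is negligible. Let $X_0\subseteq X$ and $Y_0\subseteq Y$ be the sets of trivial paths. By maximality, each vertex outside $V(\PP)$ has at most one neighbor in each of $X_0$ and $Y_0$. This stays true below, since $X_0$ and $Y_0$ only shrink.

\begin{claim}\label{clm:move}
If $\PP$ has a negligible number of edges and $g(\PP)\ge0$, then we can lower $g(\PP)$ by one, keeping $V(\PP)$ fixed and raising the number of edges by one.
\end{claim}

\begin{proof}
The set $V\setminus(X_0\cup Y_0)$ is negligible. So there is an $a$-set $A\subseteq X_0$ such that every vertex of $N_G(A)\setminus(X_0\cup Y_0)$ has at least two neighbors in $X_0$. In particular, $N_G(A)\subseteq V(\PP)$.

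If $N_G(A)\cap X$ contains an end of a path, join this end to its neighbor in $A$. If $N_G(A)$ contains consecutive vertices $u,v$ of a path, delete $uv$ and join $u,v$ to distinct vertices of $X_0$. Either operation has the required effect.

If neither applies, then a path $P$ contains at most $(|P|-1)/2$, $|P|/2$ or $(|P|+1)/2$ vertices of $N_G(A)$, according as both, one or neither of its ends lie in $X$. Hence $|N_G(A)|\le(p-g(\PP))/2\le N/2$, contrary to \eqref{eq:nbhd}.
\end{proof}

The same argument with $X$ and $Y$ exchanged raises $g(\PP)$ when it is negative. So a negligible number of steps gives $g(\PP)=0$. If $p-m$ is odd, apply Claim~\ref{clm:move} once more and discard a vertex of $Y_0$. Then discard equally many vertices from $X_0$ and $Y_0$ until $m$ vertices remain. Since $p-m$ is negligible, Lemma~\ref{lem:link}(b) gives a $C_m$, a contradiction.
\end{proof}

\section{The nonbipartite case}\label{sec:nonbip}

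\begin{proposition}\label{prop:nonbip}
There is no bad sequence with every $H$ nonbipartite in which either $n\ge\chi m$ for all $j$, or $\beta=\beta(H)$ is negligible.
\end{proposition}

\begin{proof}
Suppose that there is one, and put $r=\chi-1$. Then $2\le r\le d$, $n\lesssim N/2$ and $m\lesssim N/r$. Let $I$, $J$, $L$ be the unions of the sets $I_Q$, $J_Q$, $L_Q$. The pair $(I,I)$ is sparse, and $2|I|+|J|\ge N$.

\medskip\noindent\textbf{Step 1. The set $J$ is substantial.}
Suppose that $J$ is negligible. Cleaning and Lemma~\ref{lem:greedy} give $|I|\lesssim n$, so $|I|\approx|L|\approx n\approx N/2$.

Assume first that the pieces can be divided into two groups with substantial unions $V'$ and $V''$. Since $|L_Q|\le|I_Q|$ for all $Q$, the sets $L'=L\cap V'$ and $I''=I\cap V''$ are substantial. They form a sparse pair. At least half of the vertices of $H$ have degree at most $4d$. Choose a substantial independent set $S$ of such vertices with $10d|S|\le\min\{|L'|,|I''|\}$, and a set $B\subseteq I''$ of size $|N_H(S)|+\lceil|S|/2\rceil$. Assign $S$ to $L'$, $N_H(S)$ to $B$, and the rest of $H$ to $I\setminus B$. Each target has substantial room to spare, so cleaning and Lemma~\ref{lem:greedy} give a red $H$.

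Otherwise some piece has $|Q|\approx N$. It is two-sided, as $m\lesssim N/2$. Since $N\ge2n-1$, there is $X\in\{I_Q,L_Q\}$ such that at least $n$ vertices, including all of $X$, have no neighbor in $X$. Choose $n$ of them, with as many as possible in $X$. Those outside $X$ are fewer than $n/\chi$. Placing an independent set of $H$ on them gives a red $H$. Hence $J$ is substantial.

\medskip\noindent\textbf{Step 2. A packing problem.}
Let $E$ be the negligible set of vertices on more than $\sqrt\eta N$ exceptional edges. Let $z$ be the $(r+1)$st largest of the numbers $|J_Q|$, or $0$ if there are at most $r$ pieces. Put $\theta=\max\{\eta^{1/4},z/N\}$ if $z$ is negligible, and $\theta=\eta^{1/4}$ if $z$ is substantial. List the sets $J_Q\setminus E$ with $|J_Q|>\theta N$ as $V_1,\dots,V_t$, in nonincreasing order of size. Let $V_0$ be the rest of $(I\cup J)\setminus E$.

Every vertex of $V_0\cup\dots\cup V_t$ has at most $2\theta N$ neighbors in $V_0$, and at most $\sqrt\eta N$ neighbors in any $V_i$ not containing it. With $x_+=\max\{x,0\}$, put
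\[
c_0=(|V_0|-\lceil2d\theta N\rceil)_+,\qquad c_i=\min\{m,(|V_i|-\lceil d\sqrt\eta N\rceil)_+\}\quad(i\ge1),\qquad c=\sum_{i\ge1}c_i.
\]
A \emph{packing} distributes $V(H)$ among bins $0,\dots,t$ so that bin $i$ receives at most $c_i$ vertices, which are independent if $i\ge1$. By Lemma~\ref{lem:greedy}, there is no packing.

Since $t\le\eta^{-1/4}$ and $|J_Q|\le m+20\eta N$, the sum $\sum_{i\ge0}(|V_i|-c_i)$ is negligible. Hence $2c_0+c\gtrsim N$, and $c_0+c\succ N/2$ by Step 1. As $c_0<n$, the number $c$ is substantial. By the choice of $\theta$, either $t\le r$ or $c_{r+1}$ is substantial.

Suppose that $n'$ vertices of $H$ are split into $k$ independent classes. We \emph{pour} them as follows: each of the bins $1,\dots,t$ in turn receives as many vertices as possible from a currently largest class. Let $\ell$ vertices be left over, and let $w=c-(n'-\ell)$ be the unused capacity.

\begin{claim}\label{clm:pour}
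If $\ell>0$ and $\ell\gtrsim c_0$, then for some $1\le u<k$,
\[
N-n'-\ell\lesssim w\le(k-u)(c_1-\ell/u).
\]
\end{claim}

\begin{proof}
The first inequality follows from $c\gtrsim N-2\ell$. It implies $w\gtrsim n'-\ell=c-w$, so $w>0$. Let $u$ classes be left nonempty. A bin that is not full exhausts a class and receives at least $\ell/u$ vertices. There is at least one such bin, and there are at most $k-u$.
\end{proof}

If $n\ge\chi m$, pour the classes of a proper $\chi$-coloring of $H$. There is no packing, so $\ell>c_0$. Since $c_1\le n/\chi$, Claim~\ref{clm:pour} gives $n-\ell\lesssim w\le(1-1/\chi)(n-\ell)$. Thus $c=w+(n-\ell)$ is negligible, a contradiction. From now on $\beta$ is negligible.

\medskip\noindent\textbf{Step 3. Reduction to $r$ equal parts.}
Let $H_0$ be obtained from $H$ by repeatedly deleting leaves. Let $X$ be its set of vertices of degree at least $3$, or a single vertex if $H_0$ is a cycle. Since $\sum_{v}(\deg_{H_0}v-2)=2\beta-2$, we have $|X|\le2\beta$, and $H_0-X$ consists of at most $3\beta$ paths.

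Order $V(H)$ by listing $X$, then each of these paths from end to end, and then the other vertices by distance from $H_0$. The last vertex of each path is called \emph{closing} and has two earlier neighbors. Every other vertex outside $X$ has one. Extend a proper $\chi$-coloring of $H[X]$ in this order, always using the least available color. At most $5\beta$ vertices get a color other than $1$ or $2$. In particular,
\begin{equation}\label{eq:sigma}
\sigma(H)\le5\beta(H)\qquad\text{for every connected nonbipartite $H$.}
\end{equation}

\begin{claim}\label{clm:parts}
There is a partition $V=A_1\cup\dots\cup A_r$ with $|A_i|\approx m\approx N/r$ in which any two parts form a sparse pair.
\end{claim}

\begin{proof}
If $c_1\gtrsim N/2$, then $r=2$ and $m\approx N/2$. The piece $Q$ containing $V_1$ is short, so $L_Q$ is negligible, and we may take $A_1=V_1$. So let $c_1\prec N/2$.

Suppose that $c_0$ is substantial. Put the vertices not colored $1$ or $2$ in bin $0$, and pour the two remaining classes. Then $\ell>c_0-5\beta$, and Claim~\ref{clm:pour} gives $c_1\gtrsim N-n\gtrsim N/2$, a contradiction. So $c_0$ is negligible and $c\approx N$.

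Suppose that $c_{r+1}$ is substantial. Reserve $5\beta$ places in each of the bins $1,\dots,r+1$, and put $X$ in reserved places according to its coloring. Process the other vertices in order. A closing vertex takes a reserved place, and any other vertex an unreserved place, in a bin containing no earlier neighbor. This is possible because $r+1\ge3$ and $c-c_1-5\beta(r+1)\succ n$. We obtain a packing, a contradiction.

Hence $t\le r$. Since $c\approx N$ and $c_i\le m\lesssim N/r$, we get $t=r$ and $|V_i|\approx m\approx N/r$. Add the remaining vertices to $V_1$.
\end{proof}

\begin{claim}\label{clm:H}
One of the following holds.
\begin{enumerate}
\item[(H1)] $H$ has a proper coloring with classes $U_0,\dots,U_r$ such that $|U_0|\le\sigma$, $|U_i|\prec N/r$ for all $i$, and $N_H(U_0)\cap U_1$ is negligible.
\item[(H2)] $r=2$, $n\approx N/2$, and the graph $H'$ obtained by deleting the leaves of $H$ has negligible order.
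\end{enumerate}
\end{claim}

\begin{proof}
Start with a proper coloring by $0,\dots,r$ that uses $0$ exactly $\sigma$ times.

Let $r\ge3$. Keep the coloring on $X$, and color the other vertices afresh, in order, from $1,\dots,r$. A closing vertex takes any available color. For any other vertex, forbid the color of its earlier neighbor, or color $1$ if that neighbor has color $0$. Give it the least used of the $r-1$ remaining colors. Then $|U_i|\le n/(r-1)+5\beta+1\prec N/r$ and $|N_H(U_0)\cap U_1|\le5\beta$.

Let $r=2$. Keep the coloring on $H_0$, and extend it with colors $1,2$ so that new neighbors of $U_0$ get color $2$. Then $|N_H(U_0)\cap U_1|\le2\sigma+2\beta$. If (H1) fails, then $|U_i|\approx n\approx N/2$ for some $i$. As $U_i$ is independent, it contains at most $e(H)-|U_i|$ nonleaves. This gives (H2).
\end{proof}

\noindent\textbf{Step 4. The exact count.}

\begin{claim}\label{clm:dense}
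Along no subsequence does a part $A_i$ contain disjoint substantial sets $S,T$ with $e(S,T)\le|S||T|/(16d)$.
\end{claim}

\begin{proof}
Suppose that $A_1$ does. By averaging we may assume that $|S|=|T|=s$, with $s$ substantial and, in case (H1), $|U_1|\prec|A_1|-2s$. Delete from each of $S,T$ the at most $s/4$ vertices with more than $s/(4d)$ neighbors in the other, and clean all pairs of parts.

In case (H1), assign $U_0$ to $S$, $N_H(U_0)\cap U_1$ to $T$, the rest of $U_1$ to $A_1\setminus(S\cup T)$, and $U_i$ to $A_i$ for $i\ge2$. Lemma~\ref{lem:greedy} gives a red $H$.

In case (H2), use Lemma~\ref{lem:greedy} to embed the three color classes of $H'$ in $S$, $T$ and $A_2$, sending to $S$ a class adjacent to at least a third of the leaves of $H$. All images have red degree $\gtrsim N/2$. Those in $S$ have red degree $\gtrsim N/2+s/2\succ n$. So the leaves can be added greedily, with those attached to $S$ last.
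\end{proof}

By Claim~\ref{clm:dense}, the vertices of $A_i$ with fewer than $|A_i|/(40d)$ neighbors in $A_i$ form a negligible set. Deleting them leaves a set $W_i$, which is solid by the same claim. Since $r\le d$, the claim also shows that every independent set of $G$ is negligible.

For each $i$ separately, choose a maximal family of disjoint $W_i$-ears with at most two inner vertices. Let $W_i^*$ be the union of $W_i$ and these ears. If $|W_i^*|\ge m$, then a negligible subfamily already brings the total to at least $m$, since $|W_i|\approx m$. Lemma~\ref{lem:link}(a) would then give a $C_m$. Hence $|W_i^*|\le m-1$, the ears are negligible, and $Z=V\setminus\bigcup_iW_i^*$ satisfies
\[
|Z|\ge N-r(m-1)\ge\sigma.
\]

Let $W_i^0$ be the set of vertices of $W_i$ with no neighbor outside $W_i^*$. For each vertex of $W_i\setminus W_i^0$ on none of the chosen $W_i$-ears, pick a neighbor outside $W_i^*$. By maximality, these neighbors are distinct and pairwise nonadjacent. Therefore $|W_i^0|\approx N/r$. No edge joins $Z$ to any $W_i^0$.

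Clean the pairs $(W_i^0,W_k^0)$ with $i\ne k$. In case (H1), Lemma~\ref{lem:greedy} with $s_0=0$ embeds $U_0$ in $Z$ and each other $U_i$ in $W_i^0$. In case (H2), it embeds $H'$ in $Z\cup W_1^0\cup W_2^0$, using a $3$-coloring with a class of size at most $\sigma$. Vertices of $Z$ have red degree $\approx N$. Vertices of $W_i^0$ have red degree at least $N-m+1\ge n$, since $N\ge\max\{2m-1,2n-1\}$. So the leaves can be added greedily. In both cases we have a red $H$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its corollaries}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is \eqref{eq:lower}. If the upper bound failed with $C=j$ for every $j$, the counterexamples would form a bad sequence. Along a subsequence, either every $H$ is bipartite, or every $H$ is nonbipartite and satisfies the same one of (ii) and (iii). Under (ii), $\beta(H)\le d^{-j}N$ is negligible. This contradicts Proposition~\ref{prop:bip} or~\ref{prop:nonbip}.
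\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bip}]
We have $\sigma\le\lfloor n/2\rfloor$, with equality for paths. The inequality $m+\lfloor n/2\rfloor-1\le2n-1$ is equivalent to $n\ge\lceil(2m-1)/3\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyc}]
(a) Put $C'=10C+10$ and $d=\beta(H)+2$, so that $H$ is $d$-degenerate. If $m\ge d^C$, apply Theorem~\ref{thm:main}(ii). Otherwise $n\ge d^{10}m^{10}$, and \eqref{eq:befrs} applies.

(b) For $k\ge3$, a $k$-critical graph of order $h$ is $2$-connected and has minimum degree at least $k-1$. So its cyclomatic number is at least $h(k-3)/2+1\ge\binom{k-1}2$, and for $k\ge4$ only $K_k$ attains $\binom{k-1}{2}$. Hence every graph in the class has $\chi\le r+1$. By (a) and \eqref{eq:sigma}, those with $\chi\le r$ satisfy $R(H,C_m)=2n-1$ once $n>r(m-1)/2$. It remains to find the largest $\sigma$ when $\chi=r+1$. The value $1$ is attained by $K_{r+1}$ with a pendant path.

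Let $\beta\le2$. Either one vertex meets all cycles, and $\sigma=1$, or $\beta=2$ and $H$ has exactly two cycles, which are disjoint. In the latter case, two nonadjacent vertices meet all cycles, so $\sigma\le2$. Equality holds for two triangles joined by a path.

Let $\beta\ge3$, so that $r\ge3$ and $\beta\le\binom r2+r-1$. Suppose that $\sigma\ge2$, that is, every $H-v$ is $(r+1)$-chromatic. Deleting a vertex of an $(r+1)$-critical subgraph lowers the dimension of the cycle space by at least $r-1$, so what remains contains $K_{r+1}$. Applying this twice gives two distinct copies of $K_{r+1}$ in $H$. They share at least two vertices, since $2\binom r2>\beta$. Deleting a shared vertex lowers the dimension by at least $r$, to less than $\binom r2$, a contradiction.

So the threshold is the least $n$ with $2n-1\ge r(m-1)+1$ if $\beta\ne2$, and the least $n$ with $2n-1\ge2m$ if $\beta=2$.
\end{proof}

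\noindent\textbf{Concluding remarks.}
Degeneracy alone does not give equality in \eqref{eq:lower}. Let $r\ge2$, let $m>2r+1$ be odd, and let $n=(2r-1)(m-1)/2$. Let $H$ be the $r$-degenerate graph obtained by joining $K_r$ to $n-r$ independent vertices. If the blue graph is $(2r-1)K_{m-1}$, then a red $K_r$ has only $(r-1)(m-1)<n-r$ common red neighbors. Thus $R(H,C_m)>2n>\rho(H,m)$. In particular, $\chi m$ in (iii) cannot be lowered to $(\chi-3/2)(m-1)$.

Our upper bound does not use the parity of $m$. So a connected $d$-degenerate bipartite graph satisfies $R(H,C_m)=m+\sigma-1$ for every $m\ge\max\{d^C,2n-\sigma\}$. For these graphs and $m\ge d^C$, this confirms the conjecture of Allen, Brightwell and Skokan \cite{ABS} that $R(H,C_m)=(\chi-1)(m-1)+\sigma$ whenever $m\ge\chi n$.

The natural final form of Theorem~\ref{thm:main}(i) would allow dense graphs: is $R(K_{a,b},C_m)=\max\{2(a+b)-1,\,m+a-1\}$ for $a\le b$ and all large odd $m\ge a$? We prove this only for $m\ge\max\{a,2\}^C$. When $a$ is comparable to $m$, the blue graph may have bounded average degree, and our method does not apply.

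\begin{thebibliography}{99}
\bibitem{ABS} P. Allen, G. Brightwell and J. Skokan, Ramsey-goodness---and otherwise, \emph{Combinatorica} 33 (2013), 125--160.
\bibitem{Brennan} M. Brennan, Ramsey numbers of trees versus odd cycles, \emph{Electron. J. Combin.} 23(3) (2016), P3.2.
\bibitem{Burr} S. A. Burr, Ramsey numbers involving graphs with long suspended paths, \emph{J. London Math. Soc.} (2) 24 (1981), 405--413.
\bibitem{BEFRS} S. A. Burr, P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, Ramsey numbers for the pair sparse graph--path or cycle, \emph{Trans. Amer. Math. Soc.} 269 (1982), 501--512.
\bibitem{DGM} A. Dewan, S. Gupta and R. Mishra, On Ramsey goodness of $K_{2,n}$ versus cycles, arXiv:2605.06253.
\bibitem{FL} C. Fan and Q. Lin, Asymptotically optimal Ramsey goodness of sparse graphs versus odd cycles and paths, arXiv:2507.11835.
\bibitem{Gupta} S. Gupta, A study of two Ramsey numbers involving odd cycles, arXiv:2504.15693.
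\bibitem{HHKL} J. Haslegrave, J. Hyde, J. Kim and H. Liu, Ramsey numbers of cycles versus general graphs, \emph{Forum Math. Sigma} 11 (2023), e10.
\bibitem{HZC1} T. Huang, Y. Zhang and Y. Chen, A note on tree-cycle Ramsey numbers, arXiv:2607.17831.
\bibitem{HZC2} T. Huang, Y. Zhang and Y. Chen, All Ramsey numbers for trees versus odd cycles, arXiv:2612.19879.
\bibitem{KW} P. Kuang and Y. Wang, An optimal bound for Ramsey goodness of cycles, arXiv:2607.26956.
\bibitem{KLOS} D. K\"uhn, A. Lo, D. Osthus and K. Staden, The robust component structure of dense regular graphs and applications, \emph{Proc. London Math. Soc.} 110 (2015), 19--56.
\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Hamiltonian degree sequences in digraphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 367--380.
\bibitem{LaP} R. Lang and L. Postle, An improved bound for the linear arboricity conjecture, \emph{Combinatorica} 43 (2023); arXiv:2008.04251.
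\bibitem{LY} Q. Lin and C. You, The Ramsey threshold for trees versus odd cycles, arXiv:2609.00944.
\bibitem{LP} A. Lo and V. Patel, Hamilton cycles in sparse robustly expanding digraphs, \emph{Electron. J. Combin.} 25(3) (2018); arXiv:1507.04472.
\bibitem{Luczak} T. \L uczak, $R(C_n,C_n,C_n)\le(4+o(1))n$, \emph{J. Combin. Theory Ser. B} 75 (1999), 174--187.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
\end{thebibliography}

\end{document}
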